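\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathscr{L}_h}
\newcommand{\sM}{\mathscr{M}_\hbar}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}

\title[A short proof of a microlocal tunneling formula]{A short proof of a microlocal tunneling formula\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

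\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duraffour and Raymond on the splitting of the two lowest eigenvalues of a pseudo-differential operator with a symmetric double well. We compare its resolvent with that of a Schr\"odinger operator in an exponentially weighted space. The proof needs no WKB construction, no microlocalization and no previously known tunneling formula. It also gives a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

When a potential $V$ has two symmetric non-degenerate wells, the two lowest eigenvalues of $-\hbar^2\Delta+V$ are exponentially close as $\hbar\to0$. Their splitting was analyzed by Harrell \cite{Harrell}, Simon \cite{S2} and Helffer--Sj\"ostrand \cite{HS84,HS85}. The same question arises for pseudo-differential operators, in particular after a dimensional reduction of a magnetic Laplacian \cite{BHR22}. Duraffour and Raymond \cite{DR} answered it for
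\[\sL=a(hD_x)+h\,b^w\,,\]
where $D_x=-i\partial_x$, the symbols $a$ and $b$ are real, and
\[q^wu(x)=\frac{1}{2\pi h}\int_{\R^2}e^{i(x-y)\xi/h}\,q\Big(\frac{x+y}{2},\xi\Big)u(y)\,\dd y\,\dd\xi\,.\]
They proved that the splitting of $\sL$ is equivalent to that of an explicit Schr\"odinger operator.

Their proof, the only one we know of, carries out the whole Helffer--Sj\"ostrand program for $\sL$. One seals a well, constructs WKB quasimodes to all orders and microlocalizes the eigenfunctions. Agmon estimates, with weights in an exotic symbol class, show that the quasimodes are exponentially accurate. One then computes the interaction and recognizes the constant of the classical formula. This scheme is also used for magnetic wells in \cite{FGMR} and for complex potentials in \cite{AFHR}. For Schr\"odinger operators, simpler Agmon estimates and other quasimodes were recently proposed in \cite{GMR}.

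The purpose of this article is to show that the two splittings can be compared without computing either of them.

\subsection{Setting, heuristics and main result}

We keep the hypotheses of \cite{DR}. Let $\Sigma_r=\R+i(-r,r)$ with $r>0$, and let $S(\Omega)$ be the space of smooth functions on $\Omega$ that are bounded together with all their derivatives.

\begin{assumption}\label{hyp.a}
The symbol $a=a(\xi)\in S(\Sigma_r)$ is holomorphic and real on $\R$. We have $a(0)=0$, $a''(0)>0$, $a>0$ on $\R\setminus\{0\}$ and $\liminf_{\xi\to\pm\infty}a(\xi)>0$.
\end{assumption}

\begin{assumption}\label{hyp.b}
The symbol $b\in S(\R\times\Sigma_r)$ is holomorphic in $\xi$ and real on $\R^2$.
\end{assumption}

\begin{assumption}\label{hyp.c}
We have $a(-\xi)=a(\xi)$ and $b(-x,-\xi)=b(x,\xi)$. The function $V=b(\cdot,0)$ is non-negative and vanishes exactly at $x_r>0$ and $x_\ell=-x_r$. Moreover, $V''(x_r)>0$ and $\liminf_{x\to\pm\infty}V(x)>0$.
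\end{assumption}

Let $\hbar=h^{\frac12}$ and $\beta=\partial_\xi b(\cdot,0)$. Since $a$ is even, we have, for bounded complex $\eta$,
\[h^{-1}a(\hbar\eta)+b(x,\hbar\eta)=\frac{a''(0)}{2}\eta^2+V(x)+\hbar\beta(x)\eta+\OO(\hbar^2)\,.\]
The term $\hbar\beta\eta$ can be removed by a change of gauge. This suggests that $h^{-1}\sL$ is a perturbation of size $\hbar^2$ of
\[\sM=-\hbar^2\frac{a''(0)}{2}\partial_x^2+V\,,\]
even on functions that decay like $e^{-\varphi/\hbar}$. The energy scale of the wells is $\hbar$, so the relative size of the perturbation is $\hbar$. This margin will allow us to use estimates that lose a fractional power of $\hbar$.

We write $\lambda_n(H)$ for the $n$-th min-max value of a selfadjoint operator $H$. The following statement is the main theorem of \cite{DR}, with $\OO(h^\nu)$ in place of $o(1)$.

\begin{theorem}\label{thm.main}
Suppose that Assumptions \ref{hyp.a}, \ref{hyp.b} and \ref{hyp.c} hold, and let $\nu\in(0,\frac14)$. For $h$ small enough, $\lambda_1(\sL)$, $\lambda_2(\sL)$ and $\lambda_3(\sL)$ are discrete eigenvalues,
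\[\lambda_2(\sL)-\lambda_1(\sL)=\big(1+\OO(h^\nu)\big)\,h\,\big(\lambda_2(\sM)-\lambda_1(\sM)\big)\,,\]
and $\lambda_3(\sL)-\lambda_2(\sL)\geq ch^{\frac32}$ with $c>0$ independent of $h$.
\end{theorem}

\subsection{Organization and strategy}

Besides elementary spectral theory, we use two classical results.
\begin{itemize}
\item[(CV)] The Calder\'on--Vaillancourt theorem \cite[Theorem 4.23]{Zworski}: if $q\in S(\R^2)$, then $q^w$ is bounded on $L^2(\R)$, uniformly in $h\in(0,1]$.
\item[(HA)] The harmonic approximation for $\sM$ \cite[Theorem 1.1]{S1}: for each fixed $n\geq1$, both $\lambda_{2n-1}(\sM)$ and $\lambda_{2n}(\sM)$ are equal to $(2n-1)\kappa\hbar+o(\hbar)$, where $\kappa=\frac12\sqrt{a''(0)V''(x_r)}$.
\end{itemize}

In Section \ref{sec.2}, we turn the above heuristics into a weighted resolvent estimate, Proposition \ref{prop.comp}. The main step is the change of unknown $v=m(hD_x)u$, with $m(\xi)=a(\xi)/\xi^2$, which converts $a(hD_x)u$ into $(hD_x)^2v$ exactly. The only pseudo-differential estimate involved is a weighted form of (CV), proved in Appendix \ref{sec.A}. In Section \ref{sec.3}, we apply Proposition \ref{prop.comp} without weight to locate the low-lying spectrum. In Section \ref{sec.4}, we fill both wells and express the splitting as a matrix element of the resolvent of the filled operator. A second application of Proposition \ref{prop.comp} bounds the difference of the two splittings, and Gr\"onwall's lemma shows that this difference is negligible.

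Several ingredients are borrowed. The weighted bound for the Schr\"odinger resolvent is that of Combes--Thomas \cite{CT} and Agmon \cite{Agmon}. Shifting the contour in $\xi$ is the usual way to handle exponential weights \cite{Nak98,DR}; we only need it for linear weights. Our gauge factor appears in the WKB amplitude of \cite{DR}. Filled wells are used in \cite{HS85}. Our representation of the groundstate is the Birman--Schwinger principle, applied to double wells in \cite{Klaus}, and our interaction term is a variant of the hopping coefficient in \cite{FSW}. It is pointed out in \cite{GMR} that energy-dependent weights need no logarithmic correction. The lower bound in Section \ref{sec.lower} combines the classical Wronskian identity with a differential inequality, in the spirit of \cite{KS,Nak86}.

\section{Comparison with a Schr\"odinger operator}\label{sec.2}

Dividing $a$ and $b$ by $a''(0)/2$ divides $\sL$ and $\sM$ by the same constant. We may therefore assume that $a''(0)=2$. We set
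\[\sP=h^{-1}\sL=h^{-1}a(hD_x)+b^w\,,\qquad \sN=h\big(D_x+\tfrac12\beta\big)^2+V\,.\]
The operator $\sP$ is bounded and selfadjoint. The operator $\sN$ is selfadjoint on $H^2(\R)$, and
\begin{equation}\label{eq.gauge}
\sN=e^{-i\theta}\sM e^{i\theta}\,,\qquad\theta(x)=\frac12\int_0^x\beta(s)\,\dd s\,.
\end{equation}
By Assumption \ref{hyp.c}, $\beta$ is odd, and both operators commute with $U:u\mapsto u(-\cdot)$.

A \emph{weight} is a bounded Lipschitz function $\varphi:\R\to\R$, which may depend on $h$. We let $\|u\|_\varphi=\|e^{\varphi/\hbar}u\|$, where $\|\cdot\|$ is the norm of $L^2(\R)$, and we also write $\|\cdot\|_\varphi$ for the associated operator norm. Throughout, $h$ is small, and $c$, $C$ denote positive constants independent of $h$.

\begin{proposition}[Resolvent comparison]\label{prop.comp}
Let $c_1,C_1>0$. There exist $C,h_0>0$ with the following property. Let $h\in(0,h_0)$, let $W\in L^\infty(\R)$ be real, and let $\varphi$ be a weight such that, almost everywhere,
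\begin{equation}\label{eq.cond}
|W|\leq C_1\,,\qquad V+W-\varphi'^2\geq c_1\hbar\,.
\end{equation}
Then $\sP+W$ and $\sN+W$ are invertible, and
\begin{gather}
\|(\sP+W)^{-1}\|_\varphi+\|(\sN+W)^{-1}\|_\varphi\leq C\hbar^{-1}\,,\label{eq.res}\\
\|(\sP+W)^{-1}-(\sN+W)^{-1}\|_\varphi\leq C\,.\label{eq.diff}
\end{gather}
\end{proposition}

Let $\cA$ be the space of $h$-independent symbols that belong to $S(\R\times\Sigma_\rho)$ for some $\rho>0$ and are holomorphic in $\xi$. It is stable under $\partial_x$ and under the map
\begin{equation}\label{eq.quot}
q\longmapsto\frac{q(x,\xi)-q(x,0)}{\xi}=\int_0^1\partial_\xi q(x,t\xi)\,\dd t\,.
\end{equation}
The next lemma is proved in Appendix \ref{sec.A}. It applies to the weights of Proposition \ref{prop.comp}, since \eqref{eq.cond} gives $\varphi'^2\leq\sup V+C_1$.

\begin{lemma}\label{lem.CV}
Let $q\in\cA$ and $L>0$. There exist $C,h_0>0$ such that $\|q^w\|_\varphi\leq C$ for all $h\in(0,h_0)$ and all weights with $|\varphi'|\leq L$.
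\end{lemma}

\subsection{A change of unknown}

Consider the functions
\[m(\xi)=\frac{a(\xi)}{\xi^2}\,,\qquad k(\xi)=\frac{1}{a(\xi)}-\frac1{\xi^2}\,,\qquad\text{so that}\quad 1-m=ka\,.\]
By \eqref{eq.quot}, $\xi m$ and $m$ belong to $\cA$. So does $k$. Indeed, $a$ is even, hence $a(\xi)=\xi^2+\OO(\xi^4)$, and $k$ is holomorphic and bounded in a small disc centered at $0$. Outside this disc, $|a|$ is bounded from below in a thin enough strip, by Assumption \ref{hyp.a} and the boundedness of $a'$. Thus $k$ is bounded in a strip, and Cauchy's estimates give $k\in\cA$.

\begin{lemma}\label{lem.change}
Assume \eqref{eq.cond}. Let $u\in L^2(\R)$ and $f=(\sP+W)u$. Then $v=m(hD_x)u$ belongs to $H^2(\R)$, and
\[\|u-v\|_\varphi+\|(\sN+W)v-f\|_\varphi\leq Ch\big(\|u\|_\varphi+\|f\|_\varphi\big)\,.\]
\end{lemma}

\begin{proof}
We have
\[(hD_x)^2v=a(hD_x)u=h\big(f-(b^w+W)u\big)\,,\qquad u-v=k(hD_x)\,a(hD_x)u\,,\]
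and $hD_xv=(\xi m)(hD_x)u$. Hence $v\in H^2(\R)$ and, by Lemma \ref{lem.CV},
\begin{equation}\label{eq.v}
\|u-v\|_\varphi+\|(hD_x)^2v\|_\varphi+h\|hD_xv\|_\varphi+h\|v\|_\varphi\leq Ch\big(\|u\|_\varphi+\|f\|_\varphi\big)\,.
\end{equation}
Since $f=hD_x^2v+(b^w+W)u$, we also have
\begin{equation}\label{eq.error}
f-(\sN+W)v=(hD_x^2+b^w-\sN)v+(b^w+W)(u-v)\,.
\end{equation}
Using \eqref{eq.quot}, write $b=V+\xi b_1$ and $b_1=\beta+\xi b_2$ with $b_1,b_2\in\cA$. An integration by parts in $y$ gives the exact formula $(\xi b_j)^w=b_j^w\,hD_x-\frac{ih}{2}(\partial_xb_j)^w$, on Schwartz functions and then on $H^1(\R)$ by density. Therefore, on $H^2(\R)$,
\begin{align*}
b^w&=V+\beta\,hD_x+b_2^w(hD_x)^2-\tfrac{ih}{2}(\partial_xb_2)^w\,hD_x-\tfrac{ih}{2}(\partial_xb_1)^w\,,\\
\sN-hD_x^2&=V+\beta\,hD_x+h\big(\tfrac14\beta^2-\tfrac i2\beta'\big)\,.
\end{align*}
The terms $V+\beta\,hD_x$ cancel in \eqref{eq.error}. By Lemma \ref{lem.CV}, the norm $\|\cdot\|_\varphi$ of each remaining term is at most a constant times the left-hand side of \eqref{eq.v}.
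\end{proof}

\subsection{Proof of Proposition \ref{prop.comp}}

We have $\sM+W\geq c_1\hbar$, so this operator is invertible. For $v\in H^2(\R)$, an integration by parts gives
\begin{align*}
\Re\langle(\sM+W)v,e^{2\varphi/\hbar}v\rangle&=\|\hbar(e^{\varphi/\hbar}v)'\|^2+\int_\R(V+W-\varphi'^2)\,|e^{\varphi/\hbar}v|^2\,\dd x\\
&\geq c_1\hbar\|v\|_\varphi^2\,.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq.gauge}, we get $\|(\sN+W)^{-1}\|_\varphi\leq(c_1\hbar)^{-1}$.

Let $u\in L^2(\R)$ and $f=(\sP+W)u$. Since $h=\hbar^2$, this bound and Lemma \ref{lem.change} yield
\begin{equation}\label{eq.absorb}
\|u-(\sN+W)^{-1}f\|_\varphi\leq C\hbar\big(\|u\|_\varphi+\|f\|_\varphi\big)\,.
\end{equation}
For small $h$, it follows that $\|u\|_\varphi\leq C\hbar^{-1}\|f\|_\varphi$. For fixed $h$ the norms $\|\cdot\|_\varphi$ and $\|\cdot\|$ are equivalent. The selfadjoint operator $\sP+W$ is thus injective with closed range, hence invertible, and \eqref{eq.res} holds. Inserting the bound on $\|u\|_\varphi$ in \eqref{eq.absorb} gives \eqref{eq.diff}.\qed

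\section{First spectral estimates}\label{sec.3}

Let $L^2_+$ and $L^2_-$ be the subspaces of even and odd functions in $L^2(\R)$. For $H\in\{\sP,\sN\}$, we denote by $\lambda_n^\pm(H)$ the min-max values of the restriction of $H$ to $L^2_\pm$.

\begin{proposition}[Low-lying spectrum]\label{prop.rough}
Let $n\geq1$ be fixed and $H\in\{\sP,\sN\}$. For $h$ small enough, $\lambda_n^\pm(H)$ is a simple discrete eigenvalue of $H$ in $L^2_\pm$, and
\[\lambda_n^\pm(H)=(2n-1)\kappa\hbar+o(\hbar)\,,\qquad\lambda_n^\pm(\sP)-\lambda_n^\pm(\sN)=\OO(\hbar^2)\,.\]
Moreover, the normalized even eigenfunctions $u_H$ associated with $\lambda_1^+(H)$ can be chosen so that $\|u_{\sP}-u_{\sN}\|=\OO(\hbar)$.
\end{proposition}

\begin{proof}
Since $\theta$ is even, the restrictions of $\sN$ to $L^2_+$ and $L^2_-$ are unitarily equivalent to the Neumann and Dirichlet realizations of $\sM$ on $(0,+\infty)$. The Dirichlet form domain has codimension one in the Neumann form domain, so
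\begin{equation}\label{eq.interlace}
\lambda_n^+(\sN)\leq\lambda_n^-(\sN)\leq\lambda_{n+1}^+(\sN)\,.
\end{equation}
Hence $\lambda_n^+(\sN)=\lambda_{2n-1}(\sM)$ and $\lambda_n^-(\sN)=\lambda_{2n}(\sM)$, and (HA) gives their asymptotics.

Since $a\geq0$, (CV) gives $\sP\geq-C_1$ for some constant $C_1\geq1$. We apply Proposition \ref{prop.comp} with $\varphi=0$ and with each constant $W\in[\hbar,C_1]$. It shows that the spectrum of $\sP$ lies in $(-\hbar,+\infty)$, and that the positive operators $X_H=\hbar(H+\hbar)^{-1}$ satisfy $\|X_{\sP}-X_{\sN}\|\leq C\hbar$. By the min-max principle for $-X_H$ in $L^2_\pm$,
\[\left|\frac{\hbar}{\lambda_n^\pm(\sP)+\hbar}-\frac{\hbar}{\lambda_n^\pm(\sN)+\hbar}\right|\leq C\hbar\,.\]
The second fraction has a positive limit, so $\lambda_n^\pm(\sP)-\lambda_n^\pm(\sN)=\OO(\hbar^2)$. In particular $\lambda_1^\pm(H)<\dots<\lambda_{n+1}^\pm(H)$ for small $h$, so the first $n$ of these numbers are simple discrete eigenvalues in $L^2_\pm$.

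Finally, let $\sigma=\hbar/(\lambda_1^+(\sP)+\hbar)=(\kappa+1)^{-1}+o(1)$. Then $\|(X_{\sN}-\sigma)u_{\sP}\|\leq C\hbar$. On the orthogonal complement of $u_{\sN}$ in $L^2_+$, we have $X_{\sN}\leq(3\kappa+1)^{-1}+o(1)$. The component of $u_{\sP}$ in this complement is therefore $\OO(\hbar)$, and it suffices to choose the phase so that $\langle u_{\sP},u_{\sN}\rangle\geq0$.
\end{proof}

\section{The interaction between the wells}\label{sec.4}

We fix $\epsilon\in(0,1)$; from now on, constants may depend on $\epsilon$ unless otherwise stated. We fill the wells up to a level $E$ slightly above the groundstate energy:
\[E=(\kappa+\epsilon)\hbar\,,\qquad Q=(E-V)_+\,.\]
For small $h$, the set $\{V\leq E\}$ consists of an interval $J_r=[y_1,y_2]$ of length $\OO(\hbar^{\frac12})$ around $x_r$, and of $J_\ell=-J_r$. We write $Q=Q_\ell+Q_r$ accordingly, and we set
\[\varphi(x)=\int_{-\infty}^x\mathbf{1}_{[x_\ell,x_r]}\sqrt{(V-E)_+}\,\dd s\,,\qquad S_h=\varphi(x_r)\,,\qquad\tau=e^{-S_h/\hbar}\,.\]
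Since $S_h\to\int_{x_\ell}^{x_r}\sqrt V>0$, the number $\tau$ is exponentially small. Let
\[\delta(H)=\lambda_1^-(H)-\lambda_1^+(H)\,,\qquad H\in\{\sP,\sN\}\,.\]
We shall prove two estimates.

\begin{proposition}[Difference of the splittings]\label{prop.difference}
We have $\delta(\sP)-\delta(\sN)=\OO(\hbar^2\tau)$.
\end{proposition}

\begin{proposition}[Rough lower bound]\label{prop.lower}
There exists $K>0$, independent of $\epsilon$, such that $\delta(\sN)\geq c\,\hbar^{\frac32+K\epsilon}\,\tau$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Choose $\epsilon$ such that $\frac12-K\epsilon\geq2\nu$. The two propositions give $\delta(\sP)=(1+\OO(h^\nu))\delta(\sN)$. By Proposition \ref{prop.rough}, for $H\in\{\sP,\sN\}$, the first three min-max values of $H$ are discrete eigenvalues, with $\lambda_2(H)-\lambda_1(H)=|\delta(H)|$ and $\lambda_3(H)-\lambda_2(H)=2\kappa\hbar+o(\hbar)$. The theorem follows from $\sL=h\sP$ and \eqref{eq.gauge}.
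\end{proof}

\subsection{An interaction formula}

The weight $\varphi$ is equal to $0$ on $J_\ell$ and to $S_h$ on $J_r$, and $\varphi(x)+\varphi(-x)=S_h$ for all $x$. Since $0\leq Q\leq E$, we have, for all $f\in L^2(\R)$,
\begin{equation}\label{eq.weight}
\|Q_\ell f\|_\varphi\leq E\|f\|\,,\qquad\|f\|_{L^2(J_r)}\leq\tau\|f\|_\varphi\,,\qquad|\langle f,Uf\rangle|\leq\tau\|f\|_\varphi^2\,.
\end{equation}
Moreover, $V+Q-\varphi'^2\geq E$. By Proposition \ref{prop.rough}, the potential $W=Q-\lambda_1^+(H)$ thus satisfies \eqref{eq.cond} with $c_1=\epsilon/2$, for both choices of $H$. Hence
\begin{equation}\label{eq.G}
G_H=\big(H+Q-\lambda_1^+(H)\big)^{-1}\quad\text{exists, and}\quad\|G_H\|_\varphi\leq C\hbar^{-1}\,.
\end{equation}

\begin{lemma}\label{lem.interaction}
For $H\in\{\sP,\sN\}$, we have
\[\delta(H)=4w_H+\OO(\hbar\tau^2)\,,\qquad w_H=\langle Q_rG_HQ_\ell u_H,u_H\rangle\,.\]
\end{lemma}

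\begin{proof}
We drop the index $H$ and write $\lambda=\lambda_1^+(H)$. The eigenvalue equation reads $u=GQu$, that is,
\[u=\psi_\ell+\psi_r\,,\qquad\psi_\ell=GQ_\ell u\,,\qquad\psi_r=GQ_ru=U\psi_\ell\,.\]
By \eqref{eq.weight} and \eqref{eq.G}, we have $\|\psi_\ell\|_\varphi\leq C$, and then
\[\|\psi_\ell\|_{L^2(J_r)}=\OO(\tau)\,,\qquad\langle\psi_\ell,\psi_r\rangle=\OO(\tau)\,,\qquad w=\langle Q_r\psi_\ell,u\rangle=\OO(\hbar\tau)\,.\]
Consider the odd function $\psi=\psi_r-\psi_\ell=2\psi_r-u$. It satisfies
\begin{gather*}
\|\psi\|^2=\|u\|^2-4\Re\langle\psi_\ell,\psi_r\rangle=1+\OO(\tau)\,,\\
g:=(H-\lambda)\psi=2(Q_ru-Q\psi_r)=2(\mathrm{Id}-U)Q_r\psi_\ell\,.
\end{gather*}
In particular $\|g\|=\OO(\hbar\tau)$. Since $U\psi=-\psi$ and $\psi=u-2\psi_\ell$,
\begin{equation}\label{eq.gpsi}
\langle g,\psi\rangle=4\langle Q_r\psi_\ell,u-2\psi_\ell\rangle=4w+\OO(\hbar\tau^2)\,.
\end{equation}
Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the orthogonal projection of $\psi$ on the first odd eigenfunction. By Proposition \ref{prop.rough}, $\kappa\hbar\|\psi_2\|\leq\|(H-\lambda)\psi_2\|\leq\|g\|$. Thus $\|\psi_2\|=\OO(\tau)$, and
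\[\langle g,\psi\rangle=\delta(H)\|\psi_1\|^2+\langle g,\psi_2\rangle=\delta(H)\big(1+\OO(\tau)\big)+\OO(\hbar\tau^2)\,.\]
We compare with \eqref{eq.gpsi} and use $w=\OO(\hbar\tau)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.difference}}

Let $\widetilde G=(\sN+Q-\lambda_1^+(\sP))^{-1}$. By the resolvent identity,
\[G_{\sP}-G_{\sN}=(G_{\sP}-\widetilde G)+\big(\lambda_1^+(\sP)-\lambda_1^+(\sN)\big)\widetilde G\,G_{\sN}\,.\]
Propositions \ref{prop.comp} and \ref{prop.rough} give $\|G_{\sP}-G_{\sN}\|_\varphi\leq C$. By \eqref{eq.weight}, every bounded operator $T$ satisfies $\|Q_rTQ_\ell\|\leq E^2\tau\|T\|_\varphi$. With \eqref{eq.G} and $\|u_{\sP}-u_{\sN}\|=\OO(\hbar)$, we obtain
\[|w_{\sP}-w_{\sN}|\leq E^2\tau\Big(\|G_{\sP}-G_{\sN}\|_\varphi+2\|G_{\sN}\|_\varphi\,\|u_{\sP}-u_{\sN}\|\Big)\leq C\hbar^2\tau\,.\]
Since $\tau=\OO(\hbar)$, Lemma \ref{lem.interaction} ends the proof.\qed

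\subsection{Proof of Proposition \ref{prop.lower}}\label{sec.lower}

Let $v_\pm\in L^2_\pm$ be real normalized eigenfunctions of $\sM$ associated with $\mu_\pm=\lambda_1^\pm(\sN)$. An integration by parts gives
\[\delta(\sN)\int_0^{+\infty}v_+v_-\,\dd x=\hbar^2v_+(0)v_-'(0)\,.\]
The integral has modulus at most $1$, and $\delta(\sN)\geq0$ by \eqref{eq.interlace}. It is therefore enough to prove that
\begin{equation}\label{eq.goal}
\min\big(v_+(0)^2,\ \hbar^2v_-'(0)^2\big)\geq c\,\hbar^{\frac12+K\epsilon}\,\tau\,.
\end{equation}
Let $(v,\mu)$ be one of the pairs $(v_\pm,\mu_\pm)$, and let $\gamma=E-\mu$, so that $\frac12\epsilon\hbar\leq\gamma\leq2\epsilon\hbar$. On $[0,y_2]$, we consider the Lipschitz functions
\[p=\sqrt{V+Q-\mu}=\sqrt{\varphi'^2+\gamma}\,,\qquad F=p^2v^2+\hbar^2v'^2\,.\]
We show that $F$ cannot grow too fast, and that it is not small in the well.

\subsubsection{Growth in the barrier}

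We have $(p^2)'\leq Cp^2$ almost everywhere. Indeed, fix $x_0\in(0,x_r)$ such that $V'\leq0$ on $[x_0,x_r]$. Then $p^2=\max(V,E)-\mu$ is non-increasing on $[x_0,y_2]$, while $p^2\geq c$ on $[0,x_0]$. Since $\hbar^2v''=(p^2-Q)v$ and $2\hbar p|vv'|\leq F$, we get
\begin{equation}\label{eq.F}
F'=(p^2)'v^2+2(2p^2-Q)vv'\leq\Big(C+\frac{Q}{\hbar p}+\frac{2p}{\hbar}\Big)F\,.
\end{equation}
The function $Q/(\hbar p)$ is $\OO(\hbar^{-\frac12})$ and supported in $J_r$, so its integral is bounded.

To integrate $p$, choose $c_0>0$ such that $V(x)\geq2c_0^2(x_r-x)^2$ on $[0,x_r]$, and let $R=\sqrt{2\kappa}/c_0$. Since $\mu\leq2\kappa\hbar$, we have $p\geq c_0(x_r-x)$ on $[0,x_r-R\hbar^{\frac12}]$. The rest of $[0,y_2]$ has length $\OO(\hbar^{\frac12})$, and $p\geq\sqrt\gamma$ there. Hence
\[\int_0^{y_2}\frac{\dd x}{p}\leq\frac{|\ln\hbar|}{2c_0}+C\,.\]
Now $p-\varphi'=\gamma/(p+\varphi')\leq2\epsilon\hbar/p$ and $\int_0^{y_2}\varphi'\,\dd x=S_h/2$. With $K=2/c_0$, this gives
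\[\int_0^{y_2}\frac{2p}{\hbar}\,\dd x\leq\frac{S_h}{\hbar}+K\epsilon|\ln\hbar|+C\,.\]
By \eqref{eq.F} and Gr\"onwall's lemma,
\begin{equation}\label{eq.growth}
\max_{J_r}F\leq C\hbar^{-K\epsilon}\tau^{-1}F(0)\,.
\end{equation}

\subsubsection{Mass in the well}

Since $Q\geq E-V$ and $\int_\R Vv^2\leq\mu$, we have $\int_\R Qv^2\geq\gamma$. The function $Qv^2$ is even, and $Q\leq E\leq C\gamma=Cp^2$ on $J_r$. Therefore
\[\frac{\epsilon\hbar}{4}\leq\int_{J_r}Qv^2\,\dd x\leq C\hbar^{\frac12}\max_{J_r}F\,.\]
With \eqref{eq.growth}, we get $F(0)\geq c\,\hbar^{\frac12+K\epsilon}\tau$. If $v=v_+$, then $F(0)\leq V(0)v_+(0)^2$. If $v=v_-$, then $F(0)=\hbar^2v_-'(0)^2$. This proves \eqref{eq.goal}.\qed

\appendix

\section{Weighted continuity of pseudo-differential operators}\label{sec.A}

\begin{proof}[Proof of Lemma \ref{lem.CV}]
Choose $\rho>0$ such that $q\in S(\R\times\Sigma_{2\rho})$ is holomorphic in $\xi$. For $u,v\in\mathscr{C}_0^\infty(\R)$, we have $\langle q^wu,v\rangle=\int_{\R^2}q\,\mathcal W_{u,v}\,\dd x\,\dd\xi$, where
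\[\mathcal W_{u,v}(x,\xi)=\frac1{2\pi h}\int_\R e^{is\xi/h}\,u\big(x-\tfrac s2\big)\,\overline{v\big(x+\tfrac s2\big)}\,\dd s\,.\]
This function is compactly supported in $x$, entire in $\xi$, and rapidly decreasing in horizontal strips. For real $t$ and $u_t=e^{tx/h}u$, it satisfies $\mathcal W_{u,v}(x,\xi+it)=\mathcal W_{u_t,v_{-t}}(x,\xi)$. We shift the $\xi$-contour to $\R+it$, with $t=\pm\rho$, and apply (CV):
\[|\langle q^wu,v\rangle|=|\langle q(\cdot,\cdot+it)^wu_t,v_{-t}\rangle|\leq C\|u_t\|\,\|v_{-t}\|\,.\]
Let $I_j=(jh,(j+1)h)$ for $j\in\mathbb Z$. If $u$ is supported in $I_n$ and $v$ in $I_j$, the right-hand side is at most $Ce^{t(n-j)+\rho}\|u\|\,\|v\|$. Choosing the sign of $t$, we get, by density,
\[\|\mathbf 1_{I_j}\,q^w\,\mathbf 1_{I_n}\|\leq Ce^{-\rho|j-n|}\,.\]
For $x\in I_j$ and $y\in I_n$, we have $|\varphi(x)-\varphi(y)|/\hbar\leq L\hbar(|j-n|+1)$. Thus, as soon as $L\hbar\leq\rho/2$,
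\[\|\mathbf 1_{I_j}\,e^{\varphi/\hbar}q^we^{-\varphi/\hbar}\,\mathbf 1_{I_n}\|\leq Ce^{-\rho|j-n|/2}\,.\]
The lemma follows from Young's convolution inequality in $\ell^2(\mathbb Z)$.
\end{proof}

\end{document}
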